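# Hidden Feedforward Structure Sets the Critical Exponents of Network Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principal component (PC) spectrum of neural activity decays as a power law. Which property of connectivity fixes its slope? For orthogonal eigenvectors, Tiberi, Dahmen and Helias traced the slope to the density of nearly critical eigenvalues, described by effective dimensions $d$ and $\bar d$. We solve the problem for strongly non-normal networks, in which freely chosen eigenvalues are combined with random feedforward couplings between orthogonal activity patterns. We find that $\bar d=2$ is a critical dimension for non-normality. Above it, the leading PCs are amplified by a constant, which we compute. At $\bar d=2$, the slopes become $1+\eta/2$ for the long time-window covariance and $(1+\eta)/d$ for the equal-time covariance, with an explicit, continuously tunable exponent $\eta$. Below it, the power law gives way to an essential singularity. Gaussian connectivity has $\eta=1$ for every degree of partial symmetry, so its known slopes $3/2$ and $4/3$ are one point on a line of critical behaviors. Second order motifs do not determine the position on this line.

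## I. Introduction

The variance of cortical activity is spread over many principal components and falls off with their rank $n$ as $n^{-\alpha}$ [1,2]. Recurrent networks close to instability produce such power laws. To interpret a measured slope $\alpha$, one needs to know which features of connectivity it reflects.

One line of work starts from random synapses. For Gaussian connectivity, Hu and Sompolinsky obtained $\alpha=3/2$ for the long time-window covariance and showed that second order motifs leave it unchanged [3]. The equal-time covariance is harder. For independent synapses its slope was estimated numerically in Ref. [2], and Feng recently derived the value $4/3$ [4]. Zavatone-Veth treated the discrete-time problem [5]. In these asymmetric networks the eigenvalues fill a disk or an ellipse uniformly.

Tiberi, Dahmen and Helias instead prescribed the eigenvalue distribution [6]. They found the tunable slopes $2/\bar d$ and $1/d$ for the two covariances. Their derivation assumes orthogonal eigenvectors, and they studied the PC spectrum of non-normal networks by simulation. For a uniform disk their slopes are $1$ and $2/3$, which differ from $3/2$ and $4/3$. Eigenvectors can therefore change critical exponents. When do they do so, and by how much?

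Here we answer this question for an ensemble that contains both normal and Gaussian networks (Section II). Section III gives the critical PC spectrum of both covariances at every strength of non-normality. Section IV shows that the structure responsible for the new exponents is hidden from second order motifs. It also shows that the slopes $2/\bar d$ and $1/d$ hold throughout the non-normal ensemble that Ref. [6] treated analytically. Derivations are in the appendices.

Our ensemble is built on the Schur decomposition, which Hennequin, Vogels and Gerstner used to study amplification in random networks [7]. Its large-$N$ limit is the DT-operator of Dykema and Haagerup [8]. Our contribution is its critical behavior.

## II. Setting

We study $N$ linear rate neurons driven by independent white noise of unit strength,

$$\partial_t x=-Kx+\xi,\qquad K=(1+\delta)\mathbb I-J. \tag{1}$$

The leak $\delta\ge0$ is the distance from criticality. With $R(\omega)=(K+i\omega)^{-1}$, the long time-window and equal-time covariances are

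$$C^{\rm lw}=R(0)R(0)^{T},\qquad C^{\rm eq}=\int_0^\infty\! dt\,e^{-Kt}e^{-K^Tt}=\int\frac{d\omega}{2\pi}R(\omega)R(\omega)^\dagger. \tag{2}$$

We write $c(q)$ for the eigenvalue of fractional rank $q=n/N$, counted from the largest. The limit $N\to\infty$ is always taken first; the limiting spectra exist almost surely (Appendix A). The symbol $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants.

We define the *Schur ensemble* by

$$J=Q(\Lambda+\sigma T)Q^T,\qquad\sigma>0. \tag{3}$$

Here $Q$ is a uniformly random orthogonal matrix. The matrix $\Lambda$ has one diagonal block $\begin{pmatrix}\lambda_x&-\lambda_y\\ \lambda_y&\lambda_x\end{pmatrix}$ for each independently drawn pair of eigenvalues $\lambda_x\pm i\lambda_y$. The entries of $T$ above these blocks are independent centered Gaussians of variance $1/N$, and all others vanish.

The columns of $Q$ are orthogonal activity patterns, which we call modes. The term $\sigma T$ couples them in one direction only, so it leaves the eigenvalues unchanged. Normal networks are recovered as $\sigma\to0$. We set $k=1-\lambda=k_x+ik_y$ and sort the modes by increasing decay rate $k_x$, so that each is driven by the faster ones. This choice does not affect the limit.

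We use the eigenvalue distributions of Ref. [6]. Their support is bounded and lies in $k_x\geq0$. The decay rate has density $p(k_x)$, and $k_y$ is uniform on $|k_y|\le B(k_x)$, where

$$p(x)=p_0x^{d-1}[1+O(x^\epsilon)],\qquad B(x)=B_0x^{b}[1+O(x^\epsilon)] \tag{4}$$

as $x\to0$. Here $d,b>0$, with $d>b$ if $b<1$, and $\epsilon$ stands for some positive number. It follows that

$$\mathrm{Prob}(|k|\le\rho)=A\rho^{\bar d}[1+O(\rho^\epsilon)],\qquad \bar d=d+\max(0,1-b). \tag{5}$$

Our results on $C^{\rm lw}$ need only the radial law in Eq. (5). Averages over eigenvalues are written $\langle\cdot\rangle$ or $\int\mathcal Dk$.

## III. Effect on dynamics

### A. Autocorrelation and autoresponse

The population averaged autoresponse depends only on the eigenvalues, so $\sigma$ does not affect it. Fluctuations are affected, because each mode receives the activity of faster modes as additional noise. The power spectrum of the mode $k$ is

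$$S_k(\omega)=\frac1{|k+\delta+i\omega|^2}\exp\left[\sigma^2\int_{k_x'>k_x}\frac{\mathcal Dk'}{|k'+\delta+i\omega|^2}\right]. \tag{6}$$

Averaging over modes gives the Fourier transform of the autocorrelation,

$$S(\omega)=\sigma^{-2}\left(\exp\left[\sigma^2\langle|k+\delta+i\omega|^{-2}\rangle\right]-1\right). \tag{7}$$

This expression for the mean squared resolvent goes back to Ref. [8].

Equation (6) shows why $\bar d=2$ is special. At criticality and zero frequency, modes with $\rho<k_x'<2\rho$ add an amount of order $\sigma^2\rho^{\bar d-2}$ to the exponent. For $\bar d>2$ these contributions have a finite sum, and for $\bar d<2$ they grow as $\rho\to0$. For $\bar d=2$ all scales contribute equally, and the noise reaching a mode of decay rate $\rho$ is amplified by a factor $\asymp\rho^{-\eta}$, with

$$\eta=2\sigma^2A. \tag{8}$$

The critical network then produces noise with $S(\omega)\asymp|\omega|^{-\eta/\min(b,1)}$ at low frequency.

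### B. Principal components spectrum

For the long time-window covariance we obtain the whole spectrum, for any eigenvalue distribution of bounded support. Let $m(w)=\langle(w+|k+\delta|^2)^{-1}\rangle$. For every $s>0$,

$$M(s)\equiv\int_0^1\frac{c^{\rm lw}(q)\,dq}{1+s\,c^{\rm lw}(q)}=\frac{w-s}{\sigma^2s},\qquad w=s\,e^{\sigma^2m(w)}, \tag{9}$$

where the second equation has a unique positive solution $w$. When all eigenvalues coincide, this is a result of Aagaard and Haagerup [9]. Related equations for matrices with Gaussian entries in both triangles appear in Ref. [10].

The equal-time covariance mixes all frequencies, and we control it by matching upper and lower bounds. Together with Eq. (9), they give our main result. At $\delta=0$ and as $q\to0$, there are three regimes.

**Above the critical dimension, $\bar d>2$.** With $Z=\exp[\sigma^2\langle|k|^{-2}\rangle]$,

$$c^{\rm lw}(q)\simeq Z\left(\frac Aq\right)^{2/\bar d},\qquad c^{\rm eq}(q)\simeq\frac Z2\left(\frac{p_0}{q\,d}\right)^{1/d}. \tag{10}$$

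However large $\sigma$ is, the leading PCs have the variances of a normal network with noise strength $Z$.

**At the critical dimension, $\bar d=2$.**

$$c^{\rm lw}(q)\simeq c_*\,q^{-(1+\eta/2)},\qquad c^{\rm eq}(q)\asymp q^{-(1+\eta)/d}. \tag{11}$$

The amplitude is $c_*=e^{\sigma^2m_1}[\alpha\sin(\pi/\alpha)/(\pi\sigma^2)]^{\alpha}$, where $\alpha=1+\eta/2$ and $m_1=\lim_{w\to0}[m(w)+A\ln w]$. Both slopes now depend on the prefactor $A$ of the eigenvalue density. This case arises whenever eigenvalues fill a region with a smooth boundary through $k=0$, with a density that is smooth and positive up to that point.

**Below the critical dimension, $\bar d<2$.**

$$\ln c^{\rm lw}(q)\simeq\frac{\pi\bar d\,A\,\sigma^{\bar d}}{2\sin(\pi\bar d/2)}\,q^{-(2-\bar d)/2},\qquad \ln c^{\rm eq}(q)\asymp q^{-(2-\bar d)/d}. \tag{12}$$

Any nonzero $\sigma$ destroys the power law.

For $\bar d\ge2$ we also obtain the cutoff imposed by a small leak. Setting $\eta=0$ for $\bar d>2$,

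$$c^{\rm eq}(q)\asymp\left(q^{1/d}+\delta\right)^{-(1+\eta)}, \tag{13}$$

with constants independent of $q\in(0,1)$ and $\delta$.

### C. Dimensionality

We measure dimensionality by the participation ratio per neuron, $D=(\int c\,dq)^2/\int c^2dq$, at $\delta>0$. Let $Z_\delta=\exp[\sigma^2\langle|k+\delta|^{-2}\rangle]$. Equation (9) gives $M(0)=(Z_\delta-1)/\sigma^2$ and $-M'(0)=Z_\delta^2\langle|k+\delta|^{-4}\rangle$ for the first two moments, so

$$D^{\rm lw}=\frac{(1-Z_\delta^{-1})^2}{\sigma^4\langle|k+\delta|^{-4}\rangle}. \tag{14}$$

The transition to high dimensionality at $\bar d=4$, found in Ref. [6], thus persists for all $\sigma$. Below it, $D^{\rm lw}\asymp\delta^{4-\bar d}$ for every $\bar d<4$. The minimum that normal networks show at $\bar d=2$ is absent.

For the equal-time covariance and $\bar d\ge2$, integrating Eq. (13) gives

$$D^{\rm eq}\asymp\begin{cases}1,& d>2(1+\eta),\\ \delta^{\,2(1+\eta)-d},&1+\eta<d<2(1+\eta),\\ \delta^{\,d},&d<1+\eta,\end{cases} \tag{15}$$

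with logarithmic factors at the two boundaries.

## IV. Connectivity statistics

### A. Leading order synaptic statistics

Let $\langle\lambda\rangle=0$. Any fixed set of rescaled synapses $\sqrt NJ_{ij}$, $i\ne j$, becomes jointly Gaussian as $N\to\infty$, and only reciprocal pairs are correlated. Their variance $g^2$ and reciprocal correlation $\tau$ are

$$g^2=\langle|\lambda|^2\rangle+\frac{\sigma^2}2,\qquad\tau=\frac{\langle\lambda_x^2\rangle-\langle\lambda_y^2\rangle}{g^2}. \tag{16}$$

The synaptic gain is therefore finite in all three regimes.

### B. Gaussian connectivity

Gaussian connectivity with $|\tau|<1$ has the same limiting covariance spectra as the Schur ensemble with $\sigma^2=g^2(1-\tau^2)$ and eigenvalues uniform on the ellipse of semi-axes $g(1\pm\tau)$. At criticality this distribution has $b=1/2$, $d=3/2$ and $\bar d=2$. The ellipse has area $\pi\sigma^2$ and locally covers a half-plane, so

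$$A=\frac1{2\sigma^2},\qquad\eta=1. \tag{17}$$

Reciprocal motifs change the eigenvalue density and the feedforward variance by inverse factors. This explains why they cannot tune the slope $3/2$ [3].

It also extends the equal-time slope $4/3$ to all $|\tau|<1$. By Eq. (13), the largest PCs have variance of order $\delta^{-2}$ and make up a fraction of order $\delta^{3/2}$. For $\tau=0$ these scales agree with Ref. [4], which in that case also gives the exact crossover function.

### C. Hidden feedforward structure

The ensemble treated analytically in Ref. [6] has eigenvectors $V=O+\nu G$, with $O$ unitary, $G$ Gaussian and $0\le\nu<1$. For both covariances, its spectrum $c_\nu(q)$ obeys

$$\kappa^{-2}\le\frac{c_\nu(q)}{c_0(q)}\le\kappa^2,\qquad\kappa=\frac{1+2\nu}{(1-\nu)^2}, \tag{18}$$

as $N\to\infty$. Its asymptotic slopes are thus exactly $2/\bar d$ and $1/d$ for every $\nu<1$. The steepening with $\nu$ seen in the simulations of Ref. [6] cannot persist as $q\to0$.

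As an example, take eigenvalues uniform on the unit disk. Both ensembles have $\tau=0$ and can realize any $g^2>1/2$. The ensemble $V=O+\nu G$ always has slopes $1$ and $2/3$. The Schur ensemble has $\eta=\sigma^2=2g^2-1$, and hence

$$\alpha^{\rm lw}=g^2+\frac12,\qquad\alpha^{\rm eq}=\frac43\,g^2. \tag{19}$$

Two networks can thus share all eigenvalues and all second order motifs and still have different critical exponents.

## V. Discussion

### A. A critical dimension for non-normality

Reference [6] compared the density of nearly critical eigenvalues to the spatial dimension of a critical system. Our results add a coupling constant to this analogy. Random feedforward coupling is irrelevant for $\bar d>2$, marginal for $\bar d=2$ and relevant for $\bar d<2$. In the marginal case it produces an anomalous exponent, although the dynamics is linear.

This matters when connectivity is inferred from activity. In the Schur ensemble, a long time-window slope below one identifies $\bar d=2/\alpha$. A slope above one implies $\bar d=2$ and measures $\sigma^2A$. Comparing the two covariances then separates eigenvalues from non-normality, since $d=(2\alpha^{\rm lw}-1)/\alpha^{\rm eq}$.

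### B. Scope

For $\bar d\le2$ we have determined the equal-time exponents but not the amplitudes. We have not estimated how large $N$ must be for the asymptotic laws to be visible. Reference [6] also simulated networks obtained by moving the eigenvalues of a Gaussian matrix at fixed eigenvectors. That construction differs from Eq. (3), and we make no claim about it. Finally, the amplification in Eq. (12) would drive real neurons into saturation, so that regime calls for a nonlinear theory.

## Appendix A: Properties of the ensembles

### 1. Large-$N$ limit

We work in the basis of modes, where the sign of $T$ is immaterial. Consider the normalized trace of a polynomial in $K$, $K^T$ and projectors onto intervals of $k_x$. In its Wick expansion, only non-crossing pairings of $T$ with $T^T$ survive as $N\to\infty$. Its variance over $T$ is $O(N^{-2})$, so it converges almost surely. The limit depends on the eigenvalues only through their limiting distribution.

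These pairings have a standard operator representation [11]. Let $\ell_{ij}$, $i\ne j$, be creation operators on a full Fock space with vacuum $\Omega$. They satisfy $\ell_{ij}^\dagger\ell_{i'j'}=\delta_{ii'}\delta_{jj'}$ and $\ell_{ij}^\dagger\Omega=0$. With matrix units $E_{ij}$, define

$$\hat K=\mathrm{diag}(k_j+\delta)+L+L'^\dagger,\qquad L=\frac\sigma{\sqrt N}\sum_{i<j}E_{ij}\ell_{ij},\qquad L'=\frac\sigma{\sqrt N}\sum_{i<j}E_{ji}\ell_{ji}. \tag{A1}$$

Vacuum expectations of normalized traces built from $\hat K$ have the same limits as the traces built from $K$.

Let $r=\mathrm{diag}(r_j)$ with $r_j=(k_j+\delta+i\omega)^{-1}$. The product $L'^\dagger rL$ contains only terms $\ell_{ji}^\dagger\ell_{jl}$ with $i<j<l$, which vanish. Hence $\hat K+i\omega=(1+L'^\dagger r)r^{-1}(1+rL)$, and

$$\hat R=(1+rL)^{-1}\,r\,(1+L'^\dagger r)^{-1}. \tag{A2}$$

The *complex version* of Eq. (3), with diagonal $\Lambda$, complex Gaussian $T$ and unitary $Q$, also has the same limit. Its law does not depend on the order of the eigenvalues. Indeed, two adjacent eigenvalues can be exchanged by a $2\times2$ unitary that depends only on them and on the entry between them. This preserves the modulus of that entry and the law of all other entries, and a random diagonal unitary restores a uniform phase.

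### 2. Covariances and the critical point

Suppose first that all decay rates are at least $\rho>0$. A diagonal block of $T$ containing $qN$ modes has norm $O(\sqrt q)$, almost surely for large $N$. Split the modes into finitely many consecutive blocks, within each of which $\sigma T$ has norm at most $\rho/2$. Each diagonal block of $K$ then generates decay at rate at least $\rho/2$.

The expansion in the couplings between blocks terminates, so $\|e^{-Kt}\|\le{\rm const}\times e^{-\rho t/4}$ uniformly in $N$. The same holds for $\hat K$. Both covariances are therefore uniform norm limits of polynomials in $K$ and $K^T$. Their spectral distributions and moments converge and can be computed from $\hat K$.

In general, the modes with $k_x>\rho$ receive no input from the others. Their covariance $C_\rho$ is a principal submatrix of $C$. Let $c_\rho(q)$ be its spectrum, with ranks still divided by $N$, and let $F(\rho)=\int_0^\rho p\,dx\simeq p_0\rho^d/d$. Cauchy interlacing gives

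$$c(q+F(\rho))\le c_\rho(q)\le c(q). \tag{A3}$$

Since $F(\rho)\to0$, the limiting spectrum exists at $\delta=0$ and is the limit of the spectra for $\delta\to0$.

### 3. Synaptic statistics and the Gaussian case

Let $X=\Lambda+\sigma T$. It has bounded norm, and $\mathrm{Tr}X/N\to0$. Finitely many rows of $Q$ can be generated by Gram–Schmidt from independent standard Gaussian vectors $z_i$. This gives $\sqrt NJ_{ij}=z_i^TXz_j/\sqrt N+o(1)$ in probability.

The joint cumulants of order $n$ of these quadratic forms are $O(N^{1-n/2})$. Their variance is $\mathrm{Tr}XX^T/N$, the reciprocal covariance is $\mathrm{Tr}X^2/N$, and all other covariances vanish. This proves Eq. (16).

The complex Gaussian ensemble has weight $\exp[-N(\mathrm{Tr}JJ^\dagger-\tau\,\mathrm{Re}\,\mathrm{Tr}J^2)/(g^2(1-\tau^2))]$. In Schur form, $\mathrm{Tr}J^2$ and the Jacobian depend only on the eigenvalues. The strictly triangular entries are thus independent Gaussians of variance $g^2(1-\tau^2)/N$ (see also Ref. [8]).

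The real Gaussian ensemble has the same limiting traces. Its resolvent is almost surely uniformly bounded at any fixed distance from the ellipse [12]. The polynomial approximation of Appendix A2 therefore applies for every $\delta>0$. We understand its critical spectrum as the limit $\delta\to0$.

### 4. The ensemble $V=O+\nu G$

By the construction in Ref. [6], $V$ equals $1+\nu Y$ up to unitary factors, where $Y$ has independent real Gaussian entries of variance $1/N$. Bai and Yin proved that $\limsup_N\|Y^n\|\le n+1$ almost surely [13]. Use

$$(1+\nu Y)^{-1}=[1-(-\nu Y)^{n}]^{-1}\sum_{j<n}(-\nu Y)^j$$

and take $N\to\infty$, then $n\to\infty$. This gives $\limsup\|V^{-1}\|\le(1-\nu)^{-2}$, and so $\limsup\|V\|\|V^{-1}\|\le\kappa$.

The singular values of $R(0)=Vr(0)V^{-1}$ are then within a factor $\kappa$ of the $|r_j(0)|$. Next, $V^{-1}C^{\rm eq}V^{-\dagger}=\int\frac{d\omega}{2\pi}\,r\,(V^\dagger V)^{-1}r^\dagger$ lies between $\|V\|^{-2}$ and $\|V^{-1}\|^2$ times $\mathrm{diag}[1/(2k_x+2\delta)]$. Multiplying by $V$ and $V^\dagger$ changes each ordered eigenvalue by a factor between $\|V^{-1}\|^{-2}$ and $\|V\|^2$. This proves Eq. (18).

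## Appendix B: Derivation of dynamical quantities

### 1. Power spectra

Apply the adjoint of Eq. (A2) to $e_j\otimes\Omega$. The operator $L^\dagger$ annihilates this vector. The expansion in $L'$ is a sum over increasing chains of indices starting at $j$, and different chains give orthogonal vectors. Therefore

$$\|\hat R^\dagger(e_j\otimes\Omega)\|^2=|r_j|^2\prod_{i>j}\left(1+\frac{\sigma^2}N|r_i|^2\right). \tag{B1}$$

This gives Eq. (6), and the sum over $j$ telescopes to Eq. (7). In the complex version, Eq. (B1) is also the exact mean of $(RR^\dagger)_{jj}$, because different chains give uncorrelated monomials in $T$.

We need estimates on the contribution of decay rate $x$ to the exponent in Eq. (6),

$$\varphi_\delta(x,\omega)=\frac{p(x)}{2B}\int_{-B}^B\frac{dy}{(x+\delta)^2+(y+\omega)^2},\qquad B=B(x).$$

At $\delta=\omega=0$ it equals

$$\varphi(x)=\frac{p(x)\arctan(B/x)}{xB}=\varphi_*x^{\bar d-3}[1+O(x^\epsilon)]. \tag{B2}$$

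For $b<1$, $b=1$ and $b>1$, the constant $\varphi_*$ is $\pi p_0/(2B_0)$, $p_0\arctan(B_0)/B_0$ and $p_0$, respectively. Equation (5) follows from $\mathrm{Prob}(|k|\le\rho)=\int_0^\rho p\min(1,\sqrt{\rho^2-x^2}/B)\,dx$. For $\bar d=2$ this integral gives $2A=\varphi_*$ in all three cases, so $\sigma^2\varphi_*=\eta$.

With $W=\max(x,B)$ we have

$$\varphi(x)\left[1-\frac{21\omega^2}{W^2}-\frac{2\delta}x\right]\le\varphi_\delta(x,\omega)\le\varphi(x). \tag{B3}$$

To see this, note that

$$\partial_\omega\varphi_0=-\frac{2p\,\omega}{[x^2+(B+\omega)^2][x^2+(B-\omega)^2]}.$$

The sign gives the upper bound. For $|\omega|\le W/2$ the denominator is at least $W^4/16$, while $\varphi\ge\pi p/(4W^2)$. This gives the lower bound at $\delta=0$, which is trivial for larger $|\omega|$. Finally, $(1+\delta/x)^{-2}\varphi_0\le\varphi_\delta\le\varphi_0$.

Now let $\bar d=2$ and $x_\omega=|\omega|^{1/\min(b,1)}$. By Eqs. (B2) and (B3), the range $x>tx_\omega$ contributes $\eta\ln(1/x_\omega)+O(1)$ to $\sigma^2\int\varphi_0\,dx$, for any fixed $t>0$. For small $t$ the remaining range has $B\le|\omega|/2$, and contributes at most $4\sigma^2F(x_\omega)/\omega^2=O(1)$. This proves the low-frequency law in Section III A.

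### 2. Long time-window covariance

The function $M(s)$ is the limit of $\mathrm{Tr}(s+KK^T)^{-1}/N$. Hachem, Loubaton and Najim [14] give an almost sure deterministic equivalent of this trace for a Gaussian matrix with independent entries, a mean of bounded norm and variances $O(1/N)$.

To state it in our case, label the pairs of eigenvalues by $a=1,\dots,N/2$ and set $h=2\sigma^2/N$. The equivalent is $(2/N)\sum_av_af_a$, where the positive numbers $u_a,v_a$ solve

$$u_a=1+h\sum_{a'>a}u_{a'}f_{a'},\qquad v_a=1+h\sum_{a'<a}v_{a'}f_{a'},\qquad f_a=\frac1{su_av_a+|k_a+\delta|^2}.$$

These equations imply $u_{a-1}=u_a(1+hf_a)$ and $v_{a+1}=v_a(1+hf_a)$. Thus $w=su_{a-1}v_a=su_av_{a+1}$ does not depend on $a$, and $0\le w-su_av_a\le h$. Evaluating $w$ at $a=N/2$ gives

$$\frac ws=\prod_a(1+hf_a)=1+h\sum_av_af_a .$$

The limit of these two identities is Eq. (9). Its solution is unique because $we^{-\sigma^2m(w)}$ is increasing, and $w\to0$ as $s\to0$.

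To extract the tail at $\delta=0$, let $q(y)$ be the fraction of PCs with $1/c\le y$, so that $M(s)=\int dq(y)/(s+y)$. Karamata's theorem [15] states that, for $0\le\beta<n$, a slowly varying function $l$ and $y,s\to0$,

$$q(y)\simeq y^\beta l(y)\iff\int\frac{dq(y)}{(s+y)^n}\simeq\frac{\Gamma(\beta+1)\Gamma(n-\beta)}{\Gamma(n)}s^{\beta-n}l(s). \tag{B4}$$

*Case $\bar d=2$.* Equation (5) gives $m(w)=-A\ln w+m_1+o(1)$. Hence $w\simeq(e^{\sigma^2m_1}s)^{1/\alpha}$ with $\alpha=1+\sigma^2A$, and $M\simeq w/(\sigma^2s)$. Equation (B4) with $n=1$ and $\beta=1/\alpha$ gives the first part of Eq. (11), including $c_*$.

*Case $\bar d<2$.* With $\beta=\bar d/2$ we have $m(w)\simeq A\pi\beta\,w^{\beta-1}/\sin(\pi\beta)$. Thus $\ln(1/s)\simeq\sigma^2m(w)$, and $w(s)$ is slowly varying. Equation (B4) with exponent zero gives $q(y)\simeq w(y)/\sigma^2$. Therefore $\ln c\simeq\sigma^2m(\sigma^2q)$, which is the first part of Eq. (12).

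*Case $\bar d>2$.* Let $\beta=\bar d/2$ and $j=\lfloor\beta\rfloor$. The derivative $m^{(j)}$ diverges as $w^{\beta-j-1}$, while lower derivatives grow at most logarithmically. Since $wm^{(j)}$ is bounded and $ds/dw\to1/Z$, the first $j$ derivatives of $w(s)$ grow at most as powers of a logarithm. Differentiating $M=(e^{\sigma^2m(w)}-1)/\sigma^2$ then gives

$$M^{(j)}(s)\simeq Z^{j+1}m^{(j)}(Zs).$$

Equation (B4) with $n=j+1$ yields $q(y)\simeq A(Zy)^\beta$, which is the first part of Eq. (10).

### 3. Upper edge of the equal-time spectrum

From here on $C=C^{\rm eq}$. Consider a network whose decay rates $\gamma=k_x+\delta$ are all at least $\rho$. We show that, for any $0<\theta<1$, the upper edge of its limiting spectrum obeys

$$c_{\max}\le\frac1{2\theta^2\rho}\sup_\omega\exp\left[\sigma^2\int\frac{\mathcal Dk}{(1-\theta\sqrt{\rho/\gamma})\,|k+\delta+i\omega|^2}\right]. \tag{B5}$$

The integral runs over the modes of this network, which may be a subnetwork of Eq. (3).

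Set $\varepsilon_j=\theta\sqrt{\rho/\gamma_j}$. Let $y=(y_j)$ be a unit vector with components in Fock space, and let $\chi=(1+L^\dagger r^\dagger)^{-1}y$. Its component $\chi_j$ is a sum over chains $\pi=(i_0<\dots<i_n=j)$,

$$\chi_j=\sum_\pi y_\pi\prod_{l<n}\frac{-\sigma\,r^*_{i_l}}{\sqrt N},\qquad y_\pi=\ell^\dagger_{i_{n-1}i_n}\cdots\ell^\dagger_{i_0i_1}y_{i_0}.$$

The Cauchy–Schwarz inequality gives $\|\chi_j\|^2\le U_jh_j$, with

$$U_j=\prod_{i<j}\left(1+\frac{\sigma^2|r_i|^2}{N(1-\varepsilon_i)}\right),\qquad h_j=\sum_\pi\|y_\pi\|^2\prod_{l<n}(1-\varepsilon_{i_l}).$$

The weights $h_j$ do not depend on frequency, which is what makes the bound effective.

The $\ell_{ij}$ have orthogonal ranges, so $\sum_j\|\ell_{ij}^\dagger\psi\|^2\le\|\psi\|^2$ for every $\psi$. Summing over the last step of each chain therefore gives $\sum_jh_j\le1+\sum_i(1-\varepsilon_i)h_i$, that is,

$$\sum_j\varepsilon_jh_j\le1.$$

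For a second unit vector $y'$, apply the same argument with the order reversed to $\zeta=(1+L'^\dagger r)^{-1}y'$. It gives $\|\zeta_j\|^2\le U_j'h_j'$ and $\sum_j\varepsilon_jh_j'\le1$, where $U_j'$ is the product over $i>j$. By Eq. (A2) and Cauchy–Schwarz,

$$|\langle y',\hat R^\dagger y\rangle|^2=|\langle\zeta,r^\dagger\chi\rangle|^2\le\sum_j|r_j|^2U_jU_j'\frac{h_j}{\varepsilon_j}.$$

The right side does not depend on $y'$, so it bounds $\|\hat R^\dagger y\|^2$.

Each $U_jU'_j$ is at most $\mathcal Z=\sup_\omega\exp[(\sigma^2/N)\sum_i|r_i|^2/(1-\varepsilon_i)]$. Since $\int|r_j|^2d\omega/2\pi=1/(2\gamma_j)$,

$$\langle y,\hat Cy\rangle\le\mathcal Z\sum_j\frac{\varepsilon_jh_j}{2\gamma_j\varepsilon_j^2}\le\frac{\mathcal Z}{2\theta^2\rho}.$$

The functions $|r_i(\omega)|^2$ are equicontinuous and decay uniformly at infinity, so the sum in $\mathcal Z$ converges uniformly in $\omega$. This proves Eq. (B5).

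Now apply Eq. (B5) to $C_\rho$ with $\theta=1/2$. By Eq. (B3), the exponent is at most

$$\sigma^2\int_\rho^\infty\varphi(x)\left(1+\sqrt{\rho/x}\right)dx=\begin{cases}O(1),&\bar d>2,\\ \eta\ln(1/\rho)+O(1),&\bar d=2,\\ O(\rho^{\bar d-2}),&\bar d<2.\end{cases} \tag{B6}$$

By Eq. (A3), the resulting edge bounds $c(q)$ for $q>F(\rho)\asymp\rho^d$. This gives the equal-time upper bounds in Eqs. (11) and (12), and the upper bound in Eq. (13) for $q\ge\delta^d$.

For smaller $q$, apply Eq. (B5) to the whole network with $\rho=\delta$. The modes with $k_x<\delta$ add at most $2\sigma^2\int_0^\delta p\min[\delta^{-2},\pi/(2\delta B)]\,dx=O(\delta^{\bar d-2})$ to the exponent. For $\bar d\ge2$ this gives $c_{\max}=O(\delta^{-1-\eta})$.

### 4. Lower bounds for $\bar d\ge2$

Let $\rho\ge\delta$ be small, and consider the principal submatrix of $C$ on the shell $\rho<k_x<2\rho$. Its mean eigenvalue is the shell average of $\int S_k\,d\omega/2\pi$.

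Restrict the integral to $|\omega+k_y|\le k_x+\delta$. The Lorentzian in Eq. (6) then contributes at least $1/(12\rho)$. On this range $|\omega|=O(\rho^{\min(b,1)})$, so Eqs. (B2) and (B3) show that the exponent is at least $\eta\ln(1/\rho)-O(1)$.

The mean eigenvalue is thus at least $a_1\rho^{-1-\eta}$. By Eq. (B6) and interlacing, the upper edge is at most $a_2\rho^{-1-\eta}$, where $a_1,a_2>0$ are constants. Hence a fraction at least $a_1/(2a_2)$ of the shell's eigenvalues exceeds $a_1\rho^{-1-\eta}/2$.

The shell contains $\asymp N\rho^d$ modes. Interlacing and the monotonicity of $c(q)$ now give the lower bound in Eq. (13) for small $q$. For $q$ of order one, use $C\ge1/(2\|K\|)$. This completes Eqs. (11) and (13).

It remains to find the amplitude for $\bar d>2$ and $\delta=0$. Take $\rho\to0$ in Eq. (B5) by dominated convergence, and then $\theta\to1$. The edge of $C_\rho$ is at most $[1+o(1)]Z/(2\rho)$. Conversely, as $k\to0$ the Lorentzian in Eq. (6) concentrates at $\omega=0$. By Fatou's lemma, the variance of mode $k$ is at least $[1-o(1)]Z/(2k_x)$.

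Fix $0<t<1/2$ and take the submatrix on $t\rho<k_x<\rho$. By interlacing with $C_x$, its eigenvalue of fractional rank $F(x)-F(t\rho)$ is at most $[1+o(1)]Z/(2x)$. Its trace is asymptotically at least the sum of these bounds. The bounds are therefore attained in the mean and, by monotonicity, at each fixed interior value of $x/\rho$. In particular,

$$c\big(F(\rho/2)-F(t\rho)\big)\ge[1-o(1)]Z/\rho.$$

Letting $t\to0$ gives $c(F(x))\simeq Z/(2x)$, which completes Eq. (10).

### 5. Lower bound for $\bar d<2$

Here we estimate determinants, using the complex version at $\delta=0$. Take a list $\mathcal K$ of $\mu N$ eigenvalues in the strip $\rho\le k_x\le2\rho$. Let $C_{\mathcal K}$ be the covariance of these modes in isolation, with couplings of variance $\sigma^2/N$. Define

$$H(\mathcal K)=N^{-1}\,\mathbb E\ln\det(4\rho\,C_{\mathcal K}),\qquad \Xi=\sigma^2\mu/\rho^2.$$

We use three properties of $H$.

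1. *It is superadditive and nonnegative.* For two groups of modes, the covariance of the downstream group, conditioned on the upstream state, is at least the part generated by its own noise. That part is its covariance in isolation. A single mode has $4\rho C\ge1$.
2. *It is at most $2\mu\Xi$ if $\Xi\ge1$.* Jensen's inequality and Eq. (B1) give $H\le\mu(\ln2+\Xi)$.
3. *It is subharmonic in any parameter on which $K$ depends holomorphically.* Indeed, $\det C$ is the squared norm of the exterior product of the rows of $e^{-Kt}$, viewed as functions of $t$. Since the entries of $T$ have uniform phases, setting some of them to zero cannot increase $H$.

*Equal eigenvalues.* Let all eigenvalues equal $k_0$, with real part $\gamma$. Form $n_1=\lfloor\mu N/n_0\rfloor$ groups of $n_0=\lceil16e^2\rho^2N/\sigma^2\rceil$ modes, and discard the rest. Keep only the couplings between consecutive groups. Let $\Pi$ be the inclusion of the most upstream group.

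The functions $\phi_j(z)=\sqrt{2\gamma}\,(z-k_0)^j/(z+k_0^*)^{j+1}$ are Laplace transforms of orthonormal Laguerre functions. Bessel's inequality therefore gives $C\ge\Phi\Phi^\dagger$, where

$$\Phi=\big(\phi_0(K)\Pi,\dots,\phi_{n_1-1}(K)\Pi\big).$$

This square matrix is block triangular. Its $j$th diagonal block is $(2\gamma)^{-j-1/2}$ times a product of $j$ Gaussian $n_0\times n_0$ matrices. Each of them has

$$\mathbb E\ln|\det|^2=n_0\ln\frac{\sigma^2n_0}{eN}+o(N)=n_0\ln(16e\rho^2)+o(N).$$

Since $2\gamma\le4\rho$, we obtain $H\ge n_0n_1(n_1-1)/(2N)-o(1)$. For large $N$ and $\Xi$ this is asymptotic to $\mu\Xi/(32e^2)$, so $H\ge\mu\Xi/250$.

*Spreading the eigenvalues.* Let $\mathcal K$ fill uniformly a rectangle of diameter at most $t\rho$, centered at $k_0$ with $\gamma=3\rho/2$. The list $\mathcal K_z=k_0+z(\mathcal K-k_0)$ stays in the strip for $|z|\le1/t$. On this disk, $H(\mathcal K_z)$ is subharmonic and at most $2\mu\Xi$. At $z=0$ it is at least $\mu\Xi/250$.

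Slit the disk along $[1/2,1]$. The harmonic measure of the outer circle, seen from $z=0$, vanishes as $t\to0$. Fix $t$ so that it is below $1/1000$. The maximum principle then gives some $z\in[1/2,1]$ with

$$H(\mathcal K_z)\ge\mu\Xi/500.$$

This list lies in the same rectangle, with at most four times the original density. If $z$ depends on $N$, pass to a convergent subsequence.

*Counting.* By Eq. (4), the support contains $\asymp\rho^{d-\bar d}$ disjoint rectangles of this kind, each of probability $\asymp\rho^{\bar d}$. Start in each with a quarter of the smallest eigenvalue density there. Then $\mu\asymp\rho^{\bar d}$ and $\Xi\asymp\rho^{\bar d-2}\to\infty$.

The union of the lists $\mathcal K_z$ can be completed to a list with the prescribed distribution. Place this union upstream, which Appendix A1 permits. Its covariance is then a principal submatrix of $C$ of size $\asymp N\rho^d$.

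Let $\psi=\ln(4\rho c)$ for a uniformly chosen eigenvalue $c$ of this submatrix, and let $\Delta=\rho^{\bar d-2}$. Superadditivity gives $\mathbb E\psi\ge a_1\Delta$. Equations (B1)–(B3) give $\mathbb Ee^\psi\le e^{a_2\Delta}$, and hence $\mathbb E(\psi-a_2\Delta)_+\le1$. Here $a_1,a_2>0$ are independent of $\rho$. Therefore

$$a_1\Delta\le\frac{a_1\Delta}2+a_2\Delta\,\mathrm{Prob}\left(\psi>\frac{a_1\Delta}2\right)+1.$$

For small $\rho$, the probability is at least $a_1/(4a_2)$. By interlacing, a fraction at least of order $\rho^d$ of all PCs has $\ln c\ge a_1\rho^{\bar d-2}/2$. This completes Eq. (12).
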